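\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\K{\mathbb{K}}\def\L{\mathbb{L}}\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}
\def\CC{\mathbb{C}}\def\PP{\mathbb{P}}
\def\cS{\mathcal{S}}\def\cM{\mathcal{M}}\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}\def\cH{\mathcal{H}}
\def\fo{\mathfrak{o}}\def\fp{\mathfrak{p}}\def\fd{\mathfrak{d}}\def\fa{\mathfrak{a}}
\def\one{\mathbf{1}}\def\bY{\mathbf{Y}}\def\by{\mathbf{y}}\def\bV{\mathbf{V}}
\def\cht{\hat h_f}\def\eps{\varepsilon}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Dependent orbits of rational functions]{Multiplicatively Dependent Orbits of Rational Functions Modulo $\cS$-Integers: Bounds Polylogarithmic in the Primes}
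\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Shparlinski bounded the height of an algebraic integer $\alpha$ for which a ratio $f^{(n)}(\alpha)/f^{(m)}(\alpha)$, $m>n$, of iterates of an integer polynomial is an $\cS$-integer. Their bound contains a power of the largest norm of a prime in $\cS$. We remove this factor. We also treat all rational functions and all points of a number field, under a condition which is necessary for finiteness. For a fixed number of primes our bound is polynomial in the logarithms of their norms. The proof uses an interpolation determinant attached to a high tensor power of a semistable vector bundle. Finally, we identify the optimal bound and show that it is equivalent to the $abc$ conjecture.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\K$ be a number field with ring of integers $\fo$, let $f\in\K(X)$ have degree $\fd\ge2$, and let $f^{(n)}$ be its $n$th iterate. B\'erczes, Ostafe, Shparlinski and Silverman~\cite{BOSS} proved that, apart from some special $f$, only finitely many $\alpha\in\K$ have two iterates whose ratio lies in a given finitely generated group. Their proof is ineffective; see~\cite{BBGMOS} for further results of this kind.

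Li and Shparlinski~\cite{LS} studied the weaker requirement
\begin{equation}\label{eq:main}
f^{(n)}(\alpha)=a f^{(m)}(\alpha),\qquad a\in\fo_\cS,\quad m>n\ge0,
\end{equation}
where $\fo_\cS$ is the ring of $\cS$-integers. Let $\fp_1,\dots,\fp_t$ be the prime ideals in $\cS$ and put
\[
P=\max_i\Nm(\fp_i),\qquad Q=\prod_i\Nm(\fp_i),\qquad \Omega=\prod_i\log^*\Nm(\fp_i).
\]
Here $\log^*x=\max\{1,\log x\}$, and $P=Q=\Omega=1$ if $t=0$. Suppose that $f\in\fo[X]$ has three distinct roots, that $0$ is not periodic, and that $\alpha\in\fo$. Then~\cite[Theorem~2.2]{LS} deduces from~\eqref{eq:main} that
\begin{equation}\label{eq:LS}
h(\alpha)\le c^{t+1}P^{D}\Omega^{D},
\end{equation}
where $D$ is the degree over $\K$ of the splitting field of $f$ and $c=c(\K,f)$ is effective. The proof rests on a bound for $\cS$-parts of polynomial values~\cite[Theorem~2.1]{LS}, which extends work of Bugeaud, Evertse and Gy\H ory~\cite{BEG}.

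The power of $P$ comes from $p$-adic linear forms in logarithms, through~\cite{GY}. By work of Le Fourn and Gy\H ory, see~\cite{Gy}, one can use instead the third largest norm of a prime above $\cS$ in the splitting field. For the equation $a+b=c$ in coprime positive integers with radical $R$, Zhang~\cite{Zh} recently proposed a proof of $\log c\le R^{o(1)}$, and Pasten~\cite{Pa} then obtained $\log c\le R^{O(1/\log\log R)}$. Pasten's proof uses an estimate from Shimura curves over $\Q$.

\subsection{New results}
In the setting of~\cite{LS} we replace~\eqref{eq:LS} by
\[
h(\alpha)\le c^{t+1}\Omega .
\]
For rational functions $f$ and arbitrary $\alpha\in\K$ we obtain
\[
h(\alpha)\le c^{t+1}(\log^*P)^{c}\,\Omega .
\]
The point $0$ may be periodic, and we determine exactly for which $f$ such a bound can exist. Both bounds are $Q^{o(1)}$ uniformly in $t$, and $(\log^*P)^{O(1)}$ for fixed $t$. They follow from the corresponding improvement of~\cite[Theorem~2.1]{LS}.

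The best possible bound is linear in $\log Q$. We do not prove it unconditionally. In Theorem~\ref{thm:opt} we find its exact coefficient for every pair $(m,n)$, and we show that it is equivalent to the $abc$ conjecture for $\K$.

Several ideas are borrowed. The use of the box principle to produce auxiliary approximations goes back to Bombieri~\cite{Bo} and Bombieri and Cohen~\cite{BC}. We take from Pasten~\cite{Pa}, who builds on Zhang~\cite{Zh}, the plan of using many approximate fractional powers of one number, made congruent to each other by small correction factors. For integral $\alpha$, the possibility of avoiding $P$ by working at an infinite place is known; see, for example,~\cite{CP}.

Our main tool is Lemma~\ref{lem:aux}. With $r$ auxiliary numbers it loses only $\log r+O(1)$, whereas~\cite[Lemma~3.1]{Pa} loses $O(r2^r)$. This is what gives a power of $\log P$. Its construction is modelled on the tensor power proofs of Bogomolov's inequality; see~\cite[Section~3.4]{HL}, and~\cite{Mo} for an arithmetic version.

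\subsection{General notation and conventions}
We write $d=[\K:\Q]$ and denote by $\cM$ the set of places of $\K$. Each $|\cdot|_v$ extends a standard absolute value of $\Q$, and $\ell_v$ is the local degree. For $\mathcal T\subseteq\cM$ we put
\[
h_{\mathcal T}(x)=\sum_{v\in\mathcal T}\frac{\ell_v}{d}\log^+|x|_v,\qquad h=h_{\cM},\qquad h(\infty)=0.
\]
The set $\cS\subset\cM$ is finite and contains the infinite places. If $v$ is finite, $\Nm(v)$ is the norm of its prime ideal; otherwise $\Nm(v)=1$.

We use the canonical height $\cht$. It satisfies $\cht\circ f=\fd\,\cht$ and $\cht=h+O(1)$ with an effective constant~\cite[Section~3.4]{Si}. A point is \emph{exceptional} for $f$ if its backward orbit in $\PP^1(\overline\K)$ is finite.

Constants denoted by $c$ or $C$, and those implied by $O$ and $\ll$, are effectively computable, except possibly where the $abc$ conjecture is assumed.

\section{Main Results}

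\subsection{Height of $\cS$-parts of values of rational functions}
For $c\ge2$ we define
\[
\Theta_1(c,\cS)=c^{t+1}(\log^*P)^c\,\Omega,\qquad \Theta_2(c,\cS)=c^{t+1}\Omega .
\]

\begin{theorem}\label{thm:Spart}
Let $g\in\K(X)$ be non-constant. There is $c=c(\K,g)$ such that, for every $\cS$ and every $\alpha\in\K$ with $g(\alpha)\ne0,\infty$, we have
\[
h_\cS\bigl(g(\alpha)^{-1}\bigr)<\bigl(1-\Theta^{-1}\bigr)\bigl(h(g(\alpha))+1\bigr)
\]
in each of the following cases.
\begin{enumerate}[(a)]
\item $g$ has at least three distinct zeros in $\PP^1(\overline\K)$, and $\Theta=\Theta_1(c,\cS)$.
\item $g$ has at least two distinct zeros in $\overline\K$, $\alpha\in\fo$, and $\Theta=\Theta_2(c,\cS)$.
\end{enumerate}
\end{theorem}

The conclusion is equivalent to
\begin{equation}\label{eq:Spart}
h(g(\alpha))+1<\Theta\cdot\bigl(h_{\cM\setminus\cS}(g(\alpha)^{-1})+1\bigr).
\end{equation}

\subsection{Effective bounds on points with dependent orbits}
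By a \emph{solution} of~\eqref{eq:main} we mean a triple $(\alpha,m,n)$ satisfying it with $\alpha\in\K$ and $f^{(m)}(\alpha),f^{(n)}(\alpha)\in\K^*$. (If an iterate of $\alpha$ is $0$ or $\infty$, then $h(\alpha)$ is bounded in terms of $f$ alone.) Let $\nu(m,n)$ be the number of distinct poles of $f^{(n)}/f^{(m)}$ in $\PP^1(\overline\K)$.

\begin{theorem}\label{thm:main}
Let $f\in\K(X)$ have degree at least $2$, and suppose that $0$ is not exceptional for $f$. There is $c=c(\K,f)$ such that, for every $\cS$, a solution of~\eqref{eq:main} satisfies
\[
h(\alpha)\le\Theta,\qquad h\bigl(f^{(n)}(\alpha)\bigr)\le\Theta,\qquad h\bigl(f^{(m)}(\alpha)\bigr)\le\Theta^2
\]
in each of the following cases.
\begin{enumerate}[(a)]
\item $\nu(m,n)\ge3$ and $\Theta=\Theta_1(c,\cS)$.
\item $\nu(m,n)\ge2$, $f\in\fo[X]$, $\alpha\in\fo$, and $\Theta=\Theta_2(c,\cS)$.
\end{enumerate}
Moreover, $\nu(m,n)\ge3$ for all but finitely many pairs $(m,n)$.
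\end{theorem}

If $\alpha$ is not preperiodic, the third inequality gives $m\ll\log\Theta$. Under the hypotheses of~\cite{LS}, the polynomials $f^{(m)}$ and $f^{(n)}$ are coprime, so $\nu(m,n)\ge3$ for all pairs.

The condition in (a) is necessary. Suppose that $\nu(m,n)\le2$. After enlarging $\K$ and $\cS$, there is a M\"obius map $\phi$ with $(f^{(n)}/f^{(m)})\circ\phi\in\fo_\cS[X,X^{-1}]$. The points $\phi(u)$, $u\in\fo_\cS^*$, then give infinitely many solutions. Also, if $0$ is exceptional, then $f$ has a single zero, so $\nu(1,0)\le2$. Consequently, \emph{the solutions of~\eqref{eq:main} involve only finitely many $\alpha$, for every finite extension of $\K$ and every $\cS$, if and only if $\nu(m,n)\ge3$ for all $m>n\ge0$.}

\subsection{The optimal bound}
For a finite set $B\subset\PP^1(\overline\K)$ that is Galois stable over $\K$, and for $x\in\PP^1(\K)\setminus B$, put
\[
\rad(B,x)=\frac1d\sum_{\fp}\log\Nm(\fp).
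\]
The sum is over the primes $\fp$ above which $x$ has the same reduction as some point of $B$. The \emph{$abc$ conjecture for $\K$} states that, for every $\eps>0$,
\begin{equation}\label{eq:abc}
h(x)\le(1+\eps)\rad(\{0,1,\infty\},x)+O_{\K,\eps}(1),\qquad x\in\K\setminus\{0,1\}.
\end{equation}

\begin{theorem}\label{thm:opt}
The $abc$ conjecture for $\K$ is equivalent to the following assertion: for every $f$ as in Theorem~\ref{thm:main} and every $\eps>0$, all solutions of~\eqref{eq:main} with $\nu(m,n)\ge3$ satisfy
\begin{equation}\label{eq:opt}
\bigl(\nu(m,n)-2\bigr)\cht(\alpha)\le\frac{1+\eps}{d}\log Q+O_{\K,f,\eps}(1),
\end{equation}
uniformly in $m$, $n$ and $\cS$. If~\eqref{eq:abc} is effective, then so is~\eqref{eq:opt}.

Unconditionally, for every such $f$ and every pair with $\nu(m,n)\ge3$, there are infinitely many $\alpha\in\K$, each giving a solution for some $\cS$ with
\[
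\frac1d\log Q\le\bigl(\nu(m,n)-2\bigr)\cht(\alpha)+O_{\K,f,m,n}(1).
\]
\end{theorem}

An effective $abc$ inequality and an effective truncated Vojta inequality have very recently been announced; their statements over $\Q$ are recorded in~\cite[Theorems~3.1 and~3.2]{PN}. Granting the first of these, \eqref{eq:opt} holds effectively for $\K=\Q$. We have not checked these announcements, and none of our proofs uses them.

\subsection{Applications to prime ideals in factorisations}

\begin{theorem}\label{thm:primes}
Let $f$ be as in Theorem~\ref{thm:main}. Let $\alpha\in\K$ and $m>n\ge0$ satisfy $f^{(m)}(\alpha),f^{(n)}(\alpha)\in\K^*$ and $\nu(m,n)\ge3$. Let $t,P,Q$ refer to the primes at which $f^{(m)}(\alpha)/f^{(n)}(\alpha)$ has positive order, and put $L=\log^*h(f^{(m)}(\alpha))$. Then
\[
\log^*Q\gg_{\K,f}\frac{L\log^*L}{\log^*\log^*L},\qquad (t+1)\log^*\log^*P\gg_{\K,f}L .
\]
\end{theorem}

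In~\cite[Theorem~2.4]{LS} the first lower bound is obtained for $P$ in place of $\log^*Q$, which is weaker since $\log Q\ll P$. By the second, if $t$ is bounded and $\alpha$ is not preperiodic, then $P$ is doubly exponential in $m$.

\section{An auxiliary polynomial}

\subsection{Statement}
Let $r\ge2$ and $q\ge1$ be integers. Let $\delta>0$ and $\lambda_1,\dots,\lambda_r$ be rational numbers with
\begin{equation}\label{eq:gap}
2\delta\le|\lambda_i-\lambda_j|\le1/2\qquad(i\ne j).
\end{equation}
Write $\bY=(Y_1,\dots,Y_r)$ and $\one=(1,\dots,1)$. Give a further variable $Z$ weight $1$, and give $Y_i$ weight $\lambda_i$. The \emph{width} of a non-zero Laurent polynomial in $Z,\bY$ is the difference between the largest and smallest weights of its monomials. The width of a product is the sum of the widths.

\begin{lemma}\label{lem:aux}
Let $z\in\CC\setminus\{0,1\}$ and $\by\in(\CC^*)^r$. There are $N\ge1$ and $\Phi\in\Z[Z,\bY]$, homogeneous of degree $N$ in $\bY$ and of degree at most $N$ in $Z$, such that:
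\begin{enumerate}[(a)]
\item $\Phi(z,\by)\ne0$;
\item $\Phi$ has width at most $2\delta N/r$;
\item for indeterminates $\tau,U,\bV$, the polynomial $\Phi(1+\tau^qU,\one+\tau\bV)$ has order at least $N(1-1/(q\delta))$ in $\tau$;
\item the absolute values of the coefficients of $\Phi$ have sum at most $(C_0r)^N$, where $C_0$ is an absolute constant.
\end{enumerate}
\end{lemma}

\subsection{The determinant}
Adding a constant to all $\lambda_i$ does not affect the statement, so we assume that $\sum\lambda_i=0$. Then~\eqref{eq:gap} gives $|\lambda_i|\le1/2$, $\delta\le1/4$ and $\delta r\le1/2$.

Let $T$ be an integer with $\delta T/r\in\Z$, sufficiently large in terms of $r,q,\delta$. Put $I=\{1,\dots,r\}^T$ and $M=r^T$. For $\mu,\beta\in I$ define
\begin{gather*}
\lambda(\mu)=\lambda_{\mu_1}+\dots+\lambda_{\mu_T},\qquad a_\mu=\lfloor\lambda(\mu)\rfloor,\\
n_i(\beta)=\#\{j:\beta_j=i\},\qquad k_i(\beta)=\lfloor\delta(n_i(\beta)-T/r)\rfloor+1 .
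\end{gather*}
We omit the argument $\beta$ in sums over $\beta\in I$, and set
\begin{alignat*}{2}
R&=\sum(T+k_1),&\qquad E&=\sum(T+k_1)(T+k_2),\\
N'&=\sum(T+k_1)n_2,& N&=\sum(T+k_1)(n_1-n_2).
\end{alignat*}
On $I$, the functions $n_1,n_2$ have mean $T/r$, variance $T(r-1)/r^2$ and covariance $-T/r^2$. Hence, as $T\to\infty$,
\begin{equation}\label{eq:mom}
N\sim\frac{\delta MT}{r},\qquad \sum k_1k_2\sim-\frac{\delta N}{r},\qquad \sum k_1(k_1-1)\sim\frac{r-1}{r}\delta N .
\end{equation}
In particular $M=o(N)$. We also have $\sum_\mu a_\mu^2\le MT$ for large $T$, and
\begin{equation}\label{eq:E}
E=2TR-MT^2+\sum k_1k_2 .
\end{equation}

Let $\xi_\mu$, $\mu\in I$, be the coordinate forms on $(\CC^r)^{\otimes T}$. For an invertible matrix $g$ with columns $g_1,\dots,g_r$, put $g_\beta=g_{\beta_1}\otimes\dots\otimes g_{\beta_T}$. Given integers $b_\mu\ge0$, consider the linear forms
\begin{equation}\label{eq:s}
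s=\sum_{\mu\in I}X^{-a_\mu}p_\mu(X)\,\xi_\mu,\qquad p_\mu\in\CC[X],\quad\deg p_\mu<2T+b_\mu .
\end{equation}
For two invertible matrices $g,g'$, we attach to $s$ the following $2R$ quantities:
\begin{equation}\label{eq:rows}
\begin{array}{l}
\text{the coefficient of $(X-1)^j$ in $s(g_\beta)$, expanded at $1$,}\\[2pt]
\text{the coefficient of $(X/Z-1)^j$ in $s(g'_\beta)$, expanded at $Z$,}
\end{array}
\end{equation}
for $\beta\in I$ and $0\le j<T+k_1(\beta)$. If $\sum_\mu(2T+b_\mu)=2R$, this linear map has a square matrix with respect to the monomials in the $p_\mu$. Its determinant $\Delta(Z;g,g')$ is a polynomial over $\Z$ in $Z^{\pm1}$ and the entries of $g,g'$.

\subsection{Non-vanishing}
Fix $g,g'$ with $g_1=\one$ and $g_1'=\by$. We find $b_\mu\in\{0,1,2,3\}$ for which the matrix is square and $\Delta(z;g,g')\ne0$.

Let $e$ be a common denominator of $\delta$ and the $\lambda_i$. Let $\pi:\mathcal C\to\PP^1_\CC$ be the smooth Galois cover obtained by adjoining $e$th roots of $X$, $X-1$ and $X-z$. We normalise orders of vanishing on $\mathcal C$ to extend those on $\PP^1$, and we divide degrees on $\mathcal C$ by $\deg\pi$.

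Let $\cE_0$ be the trivial bundle on $\mathcal C$ whose local sections are the linear forms $\sum s_iY_i$ with all $X^{\lambda_i}s_i$ regular. Let $\cE\subset\cE_0$ be defined by requiring $\ord s(\one)\ge\delta$ above $1$ and $\ord s(\by)\ge\delta$ above $z$. It has rank $r$ and degree $-2\delta$.

We claim that $\cE$ is semistable. Otherwise its maximal destabilising subbundle is Galois invariant, and so comes from a non-zero proper subspace $W\subset\CC(X)^r$. It suffices to show that this subbundle has degree at most $-2\delta$, since its slope is then less than $-2\delta/r$.

If $W$ is a coordinate subspace, the degree is exactly $-2\delta$, because $\one$ and $\by$ have no zero entry. If not, the reduced echelon form of $W$ has a non-zero entry outside the pivot columns. In the trivialisation of $\cE_0$, some ratio of Pl\"ucker coordinates of $W$ therefore lies in $X^{\lambda_i-\lambda_j}\CC(X)^*$ with $i\ne j$. By~\eqref{eq:gap}, its order above $0$ is at least $2\delta$ in absolute value. So the Pl\"ucker map has degree at least $2\delta$, and $W$ has degree at most $-2\delta$ already in $\cE_0$. The claim follows.

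In characteristic zero, tensor products of semistable bundles on a smooth projective curve are semistable~\cite[Theorem~3.1.4]{HL}. Thus
\[
\cG=\cE^{\otimes T}\otimes\pi^*\mathcal O\bigl((\delta T/r)([1]+[z])\bigr)
\]
is semistable of slope $0$. Its local sections are the forms $\sigma=\sum\varphi_\mu\xi_\mu$ which are regular away from $0,\infty,1,z$, and which satisfy:
\begin{itemize}
\item $X^{\lambda(\mu)}\varphi_\mu$ is regular above $0$ and $\infty$;
\item $\sigma(g_\beta)$ above $1$, and $\sigma(g'_\beta)$ above $z$, have order at least $\delta(n_1(\beta)-T/r)$.
\end{itemize}
Define a bundle $\cF$ on $\PP^1$ by rounding these conditions. Namely, $X^{a_\mu}\varphi_\mu$ must be regular at $0$ and vanish at $\infty$, and the orders at $1$ and $z$ must be at least $k_1(\beta)$. Each condition has been strengthened by an amount in $[0,1]$, and by a positive amount at $\infty$. Hence $\pi^*\cF$ is contained in a semistable bundle of negative slope, and contains one of the same rank and of slope $-4$. Splitting $\cF$ into line bundles, we obtain
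\[
\cF\cong\bigoplus_{i=1}^M\mathcal O(-1-d_i),\qquad 0\le d_i\le3 .
\]
Since $\deg\cF=-M-2\sum k_1$, we have $\sum d_i=2R-2TM$.

Let $\cH_b$ be the kernel of~\eqref{eq:rows} when $Z=z$ and all $b_\mu$ equal $b$. Division by $(X-1)^T(X/z-1)^T$ identifies it with $H^0(\cF(b[\infty]))$. In particular $\cH_0=0$. For $1\le b\le4$, let $W_b\subseteq\CC^I$ consist of the vectors of coefficients of $X^{2T+b-1}$ in the tuples $(p_\mu)\in\cH_b$. Then $\dim W_b=\#\{i:d_i<b\}$, and multiplication by $X$ gives $W_1\subseteq\dots\subseteq W_4=\CC^I$.

Choose $\varnothing=I_0\subseteq I_1\subseteq\dots\subseteq I_4=I$ so that each projection $W_b\to\CC^{I_b}$ is bijective. Put $b_\mu=b-1$ for $\mu\in I_b\setminus I_{b-1}$. Then $\sum b_\mu=\sum d_i$, so the matrix is square. A non-zero element of its kernel would have $\max_\mu\deg p_\mu=2T+b-1$ for some $b\ge1$. By the choice of $I_b$, this maximum would be attained at some $\mu\in I_b$, contradicting $b_\mu\le b-1$. Hence $\Delta(z;g,g')\ne0$. We fix these $b_\mu$ from now on.

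\subsection{Definition of $\Phi$}
For each $j$, the span of the $g_\beta$ with $T+k_1(\beta)>j$ depends only on the line through $g_1$. Replace $g$ by $gu$, where $u$ preserves the first coordinate axis. Then $\Delta$ is multiplied by a character of $u$, and evaluation on diagonal matrices shows that this character is $u_{11}^N(\det u)^{N'}$. The same applies to $g'$. Therefore
\[
\Psi(Z,\bY)=\frac{\Delta(Z;g,g')}{(\det g\,\det g')^{N'}}\qquad(g_1=\one,\ g_1'=\bY)
\]
does not depend on the other columns, and it is homogeneous of degree $N$ in $\bY$. Completing $\one$ and $\bY$ by standard basis vectors shows that $\Psi\in\Z[Z^{\pm1},\bY,Y_i^{-1}]$ for every $i$. Hence $\Psi\in\Z[Z^{\pm1},\bY]$.

Now take
\begin{equation}\label{eq:common}
g=(\one,\bY,\mathbf e_3,\dots,\mathbf e_r),\qquad g'=(\bY,\one,\mathbf e_3,\dots,\mathbf e_r),
\end{equation}
where the $\mathbf e_i$ are standard basis vectors. For each $\beta$, the rows then record $T+k_1$ Taylor coefficients of $s(g_\beta)$ at $1$ and $T+k_2$ of them at $Z$. Replace these rows by Newton's divided differences at the same nodes, of orders
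\[
0\le j<l(\beta)=2T+k_1(\beta)+k_2(\beta).
\]
The new entries still lie in $\Z[Z^{\pm1},\bY]$. The change is triangular, and up to a sign and a power of $Z$ it divides the determinant by $(Z-1)^E$. Thus $(Z-1)^E$ divides $\Psi$.

We let $\Phi$ be $\Psi/(Z-1)^E$, multiplied by the power of $Z$ that makes it a polynomial not divisible by $Z$. Property~(a) has already been proved.

\subsection{Concluding the proof}

\subsubsection*{--- The width}
Take $g\in\mathrm{SL}_r(\Z)$ with $g_1=\one$, and take $g'=\operatorname{diag}(\bY)g$. The rows at $1$ are then constant. In a row at $Z$, the entry belonging to the monomial $X^i$ of $p_\mu$ is an integer multiple of $Z^{i-a_\mu}Y_{\mu_1}\cdots Y_{\mu_T}$, which has weight $i+\{\lambda(\mu)\}$. The weight of each term of $\Delta$ is thus a sum of these numbers over $R$ distinct columns. So the width of $\Psi$ is at most
\[
\sum_{\mu}\sum_{i=0}^{2T+b_\mu-1}\bigl|i+\{\lambda(\mu)\}-T\bigr|=\sum_\mu\bigl(T^2+Tb_\mu+O(1)\bigr)=2TR-MT^2+O(M).
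\]
By~\eqref{eq:E} and~\eqref{eq:mom}, the width of $\Phi$ is at most $-\sum k_1k_2+O(M)\le2\delta N/r$. This is~(b). It follows that $\deg_Z\Phi\le2\delta N/r+N/2\le N$.

\subsubsection*{--- The order of vanishing}
Use~\eqref{eq:common} and the divided differences, with $Z=1+\tau^qU$ and $\bY=\one+\tau\bV$. Call two elements of $I$ equivalent if they become equal when every $2$ is changed to $1$. Put $g''=(\one,\bV,\mathbf e_3,\dots,\mathbf e_r)$. Then $g_\beta$ is a sum of terms $\tau^{n_2(\beta')}g''_{\beta'}$ with $\beta'$ equivalent to $\beta$.

A divided difference of order $j$ of $(X-1)^i$ is zero for $i<j$, and is an integer multiple of $(Z-1)^{i-j}$ otherwise. So the row $(\beta,j)$ is a $\tau$-adically convergent combination of the rows
\[
s\longmapsto\text{the coefficient of $(X-1)^i$ in $s(g''_{\beta'})$}.
\]
These rows do not involve $\tau$, and the coefficient of such a row has order at least $q(i-j)+n_2(\beta')$.

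Expand the determinant by multilinearity. In a non-zero term, the pairs $(\beta',i)$ that occur are distinct. Suppose that $\beta$ occurs $l(\beta)+u(\beta)$ times as $\beta'$. Then $u$ has sum zero on every equivalence class, and the term has order at least
\[
\sum\left(q\binom{l+u}{2}-q\binom l2+(l+u)n_2\right)=\sum ln_2+\sum\left(\frac{qu^2}{2}+u(ql+n_2)\right).
\]
The first sum on the right is $2N'+N$.

The function $n_1+n_2$ is constant on each class. Up to a constant on each class, $ql+n_2$ therefore equals $q\vartheta+(n_2-n_1)/2$ with $0<\vartheta\le2$. Completing the square, we see that the second sum is at least
\[
-\sum\left(4q+\frac{(n_2-n_1)^2}{4q}\right)=-4qM-\frac{MT}{2rq}\ge-\frac{N}{q\delta}
\]
for large $T$. Since $(\det g\det g')^{N'}$ has order $2N'$, we obtain~(c).

\subsubsection*{--- The coefficients}
Let $Z$ and $\bY$ now be complex, with $|Z|=|Y_i|=1$ and $|Z-1|\ge1$. Take unitary matrices $g,g'$ with first columns $\one/\sqrt r$ and $\bY/\sqrt r$. Then $|\Psi(Z,\bY)|=r^N|\Delta(Z;g,g')|$. Put $\Pi=(X-1)^T(X/Z-1)^T$. We make two changes to the matrix.

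First, we replace the Taylor coefficients of $s$ by the Laurent coefficients of $s/\Pi$ with indices $-T\le j<k_1(\beta)$. This is triangular, and multiplies $|\Delta|$ by $|Z-1|^{-2TR}$.

Second, for each $\mu$ we express $p_\mu/\Pi$ in the basis
\[
(X-1)^{-j},\quad (X/Z-1)^{-j}\quad(1\le j\le T),\qquad X^i\quad(0\le i<b_\mu).
\]
The passage from $p_\mu$ to its quotient by $\Pi$ and its first $T$ Taylor coefficients at $1$ and at $Z$ has determinant of modulus $|Z-1|^{T^2}$. The passage from these coefficients to the polar parts of $p_\mu/\Pi$ has determinant of modulus $|Z-1|^{-2T^2}$. So the second change multiplies $|\Delta|$ by $|Z-1|^{MT^2}$.

If $\Delta^*$ is the resulting determinant, then~\eqref{eq:E} and~\eqref{eq:mom} give
\begin{equation}\label{eq:star}
|\Phi(Z,\bY)|=r^N|Z-1|^{-\sum k_1k_2}|\Delta^*|\le(2r)^N|\Delta^*| .
\end{equation}

By a unipotent change of basis, replace $(X-1)^{-j}$ by the polar part at $1$ of $X^{a_\mu}(X-1)^{-j}$. Do the same at $Z$, with $X/Z$ in place of $X$. Then multiply every row of index $j$ by $\delta^j$. Each column comes from a form $s/\Pi=\varphi(X)\xi_\mu$. By unitarity and Parseval's identity, its squared Euclidean norm is at most the sum of the mean values of $|\varphi|^2$ on the circles $|X-1|=\delta$ and $|X-Z|=\delta$.

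Consider the $j$th column with a pole at $1$, and put
\[
\chi(X)=\frac1{2\pi i}\oint_{|\zeta-1|=2\delta}\frac{(\zeta/X)^{a_\mu}(\zeta-1)^{-j}}{X-\zeta}\,d\zeta .
\]
By Cauchy's formula, $\varphi=(X-1)^{-j}+\chi$ on the first circle and $\varphi=\chi$ on the second. On both circles $|X-\zeta|\ge\delta$, so $|\chi|\le2\exp(6\delta|a_\mu|)(2\delta)^{-j}$. The column therefore has norm at most
\[
\delta^{-j}\bigl(1+3\cdot2^{-j}\exp(6\delta|a_\mu|)\bigr).
\]
The same holds for the $j$th column with a pole at $Z$. The product over $j$ of the second factors is $\exp O(1+\delta^2a_\mu^2)$. The remaining $b_\mu\le3$ columns have norms $\exp O(1+\delta|a_\mu|)$. All these implied constants are absolute.

The row indices have sum $\sum k_1(k_1-1)-MT(T+1)$, while the factors $\delta^{-j}$ from the columns have product $\delta^{-MT(T+1)}$. Hadamard's inequality and~\eqref{eq:mom} now give
\[
\log|\Delta^*|\le\log(1/\delta)\sum k_1(k_1-1)+O\bigl(M+\delta^2MT\bigr)\le CN .
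\]
Here $C$ is absolute, because $\delta\log(1/\delta)\le1$ and $\delta^2MT\sim\delta rN\le N$.

By~\eqref{eq:star} we have $|\Phi|\le(C'r)^N$ when $|Y_i|=1$ and $Z$ lies on a fixed arc of the unit circle. As $\deg_Z\Phi\le N$, Lagrange interpolation at $N+1$ equally spaced points of the arc extends this to $|Z|=1$, with a larger absolute constant. The same bound then holds for every coefficient of $\Phi$. There are at most $(N+1)^{r+1}\le2^N$ coefficients for large $T$. This proves~(d), and with it Lemma~\ref{lem:aux}.

\section{Proof of Theorem~\ref{thm:Spart}}

\subsection{Preliminaries}

\begin{lemma}\label{lem:Liou}
Let $r,q,\delta,\lambda_i$ be as in~\eqref{eq:gap}. Let $z\in\K\setminus\{0,1\}$ and $y_1,\dots,y_r\in\K^*$. Suppose that $|z-1|_v\le\eps^q$ and $|y_i-1|_v\le\eps$ for all $i$, where $v\in\cM$ and $0<\eps\le1/2$. Then
\[
\left(1-\frac1{q\delta}\right)\frac{\ell_v}{d}\log\frac1\eps\le H+\frac{2\delta}{r}h(z)+\log(16C_0r),
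\]
where
\[
H=\sum_{u\in\cM}\frac{\ell_u}{d}\max_i\bigl(\log|y_i|_u-\lambda_i\log|z|_u\bigr).
\]
\end{lemma}

\begin{proof}
Embed $\K$ in $\CC$ and take $\Phi$ from Lemma~\ref{lem:aux}. Let $M_u$ be the largest $u$-adic absolute value at $(z,\by)$ of a monomial occurring in $\Phi$. If $a$ is the least weight of such a monomial, then
\[
\log M_u\le a\log|z|_u+\frac{2\delta N}{r}\log^+|z|_u+N\max_i\bigl(\log|y_i|_u-\lambda_i\log|z|_u\bigr).
\]
Hence $\sum_u(\ell_u/d)\log M_u\le N(H+2\delta h(z)/r)$. We have $|\Phi(z,\by)|_u\le M_u$ for finite $u$, and $|\Phi(z,\by)|_u\le(C_0r)^NM_u$ for infinite $u$.

At $v$, expand $\Phi$ in powers of $Z-1$ and $Y_i-1$. The coefficients are integers whose absolute values have sum at most $(4C_0r)^N$. By Lemma~\ref{lem:aux}(c), each monomial in this expansion has $v$-adic absolute value at most $\eps^{N(1-1/(q\delta))}$ at $(z,\by)$. Also $M_v=1$ if $v$ is finite, and $M_v\ge4^{-N}$ otherwise. So the bound at $v$ improves by the factor $\eps^{N(1-1/(q\delta))}$, at the cost of $16^N$ when $v$ is infinite. Now apply the product formula to $\Phi(z,\by)\neq0$ and divide by $N$.
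\end{proof}

The next lemma takes the place of linear forms in logarithms. Its point is that $\Nm(v)$ enters only through its logarithm.

\begin{lemma}\label{lem:key}
Let $z=\gamma\pi_1^{b_1}\cdots\pi_n^{b_n}\ne1$, with $\gamma,\pi_j\in\K^*$ and $b_j\in\Z$. Let $A_0\ge\max\{1,h(\gamma)\}$ and $A_j\ge\max\{1,h(\pi_j)\}$. Suppose that
\[
\log|z-1|_v\le-h(z)/\kappa
\]
for some $v\in\cM$ and $\kappa\ge2$. Then, with $C=C(\K)$,
\[
h(z)\le C^{n+1}\bigl(\kappa\log^*\Nm(v)\bigr)^{C}A_0A_1\cdots A_n .
\]
\end{lemma}

\begin{proof}
Implied constants depend only on $\K$. Let $C_1,C_2$ be sufficiently large in terms of $\K$, and put
\begin{gather*}
\omega=\lceil\kappa\log^*\Nm(v)\rceil,\qquad r=1600d\omega^2,\qquad G=C_1(n+\log\omega),\\
J=\bigl\lceil C_2\,r(n+1)2^ne^{2dG}A_1\cdots A_n\bigr\rceil .
\end{gather*}
If $v$ is infinite, let $w=G$. If $v$ corresponds to a prime $\fp$, let $w=(k/d)\log\Nm(\fp)$, where $k\ge1$ is the least integer with $w\ge G$. In both cases $G\le w\le2G\omega/\kappa$. Define $\eps$ by $(\ell_v/d)\log(1/\eps)=w$, and put $q=\lfloor h(z)/(\kappa dw)\rfloor$. Then $\eps\le1/2$ and $|z-1|_v\le\eps^q$.

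If $q<80\omega JA_0$, the asserted bound follows. So assume that $q\ge80\omega JA_0$, and put $\delta=20\omega/q$. Since $h(z)\le2q\kappa dw$, we have
\begin{equation}\label{eq:errors}
\frac{w}{q\delta}\le\frac G{10},\qquad\frac{2\delta}{r}h(z)\le\frac G{10}.
\end{equation}
The $J$ numbers $\lambda=0,2\delta,\dots,2(J-1)\delta$ lie in $[0,1/(2A_0)]$. For each of them put $\theta_\lambda=\prod_j\pi_j^{\lfloor\lambda b_j\rfloor}$ and
\[
\psi_u(\lambda)=\log|\theta_\lambda|_u-\lambda\log|z|_u=-\lambda\log|\gamma|_u-\sum_j\{\lambda b_j\}\log|\pi_j|_u .
\]
By the box principle, there is a set $\Lambda$ of at least $C_2r(n+1)e^{2dG}$ of these $\lambda$ on which each $\{\lambda b_j\}$ varies by at most $1/A_j$. As $\sum_u(\ell_u/d)\bigl|\log|x|_u\bigr|=2h(x)$, we get
\begin{equation}\label{eq:box}
\sum_u\frac{\ell_u}{d}\max_{\lambda,\lambda'\in\Lambda}|\psi_u(\lambda)-\psi_u(\lambda')|\le2(n+1).
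\end{equation}
In particular, $\log|\theta_\lambda|_v$ varies by $O(n+1)$ on $\Lambda$.

Let $\mathcal R$ be the set of non-zero elements of $\fo$ all of whose conjugates have modulus at most $e^{w-G}$. We claim that there are distinct $\lambda_1,\dots,\lambda_r\in\Lambda$ and $\rho_1,\dots,\rho_r\in\mathcal R$ such that
\[
y_i=\frac{\rho_i\theta_{\lambda_i}}{\rho_1\theta_{\lambda_1}}\quad\text{satisfies}\quad|y_i-1|_v\le\eps\qquad(1\le i\le r).
\]

Suppose that $v$ is infinite. The principal logarithms of the $\theta_\lambda$ are covered by $O((n+1)e^{2dG})$ squares of diameter $\eps/2$. One square contains $r$ of them, and we take $\rho_i=1$.

Suppose that $v$ is finite. Then $\#\mathcal R\gg e^{d(w-G)}=\Nm(\fp)^ke^{-dG}$. By the minimality of $k$ we have $e^{d(w-G)}<\Nm(\fp)$, so the elements of $\mathcal R$ are prime to $\fp$. They are distinct modulo $\fp^k$, because $(2e^{w-G})^d<\Nm(\fp)^k$. The products $\rho\theta_\lambda$ with $(\rho,\lambda)\in\mathcal R\times\Lambda$ fall into $O((n+1)\Nm(\fp)^k)$ classes of $\K_v^*/(1+\fp^k\fo_v)$. So one class contains $r$ pairs. These pairs have distinct $\lambda$, and the claim follows.

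The $\lambda_i$ satisfy~\eqref{eq:gap}. By the product formula and~\eqref{eq:box}, the quantity $H$ of Lemma~\ref{lem:Liou} satisfies
\[
H=\sum_u\frac{\ell_u}{d}\max_i\bigl(\log|\rho_i|_u+\psi_u(\lambda_i)-\psi_u(\lambda_1)\bigr)\le w-G+2(n+1).
\]
Lemma~\ref{lem:Liou} and~\eqref{eq:errors} now give $4G/5\le2(n+1)+\log(16C_0r)$. This is false when $C_1$ is large.
\end{proof}

\subsection{Concluding the proof}\label{sec:concl}
Implied constants now depend on $\K$ and $g$. Let $B$ be the set of zeros of $g$, and let $\L=\K(B)$. In case~(a) choose distinct $\beta_1,\beta_2,\beta_3\in B$. In case~(b) choose distinct finite $\beta_1,\beta_2\in B$, and let $\beta_3=\infty$. Let $z\in\L$ be the image of $\alpha$ under the M\"obius map sending $\beta_1,\beta_2,\beta_3$ to $0,\infty,1$. Then $z\ne0,1$ and $h(z)=h(\alpha)+O(1)$.

Choose a finite set $\Sigma\subset\cM$, containing the infinite places and depending only on $\K$ and $g$, with the following properties:
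\begin{itemize}
\item outside $\Sigma$, the map $g$ has good reduction and the points of $B\cup\{\beta_3\}$ have distinct reductions;
\item every ideal class of $\L$ contains an integral ideal supported above $\Sigma$.
\end{itemize}
In proving~\eqref{eq:Spart} we may assume that $\Sigma\subseteq\cS$, at the cost of increasing $c$. Put $A=h_{\cM\setminus\cS}(g(\alpha)^{-1})+1$.

Let $F$ be a squarefree binary form over $\K$ with zero set $B$. For a prime $\fp$, scale $F$ and the coordinates $(\alpha_0:\alpha_1)$ of $\alpha$ to be primitive at $\fp$, and put
\[
e_\fp=e_\fp(B,\alpha)=\ord_\fp F(\alpha_0,\alpha_1).
\]
Let $u$ be a place of $\L$ above $\fp\notin\Sigma$, let $\varpi$ be a uniformiser of $\fp$, and let $\varrho_u$ be the chordal distance. By Gauss's lemma,
\[
\prod_{\beta\in B}\varrho_u(\alpha,\beta)=|\varpi|_u^{e_\fp},\qquad\min\{1,|g(\alpha)|_u\}=\prod_{\beta\in B}\varrho_u(\alpha,\beta)^{\ord_\beta g},
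\]
and at most one of the distances in these products is less than $1$. Moreover,
\[
|z|_u=\frac{\varrho_u(\alpha,\beta_1)}{\varrho_u(\alpha,\beta_2)},\qquad|z-1|_u=\frac{\varrho_u(\alpha,\beta_3)}{\varrho_u(\alpha,\beta_2)} .
\]
So $|z|_u$ is $1$ or $|\varpi|_u^{\pm e_\fp}$, and $\bigl|\log|z|_u\bigr|\le\log^+|g(\alpha)^{-1}|_u$. Away from $\Sigma$, the fractional ideal of $z$ is therefore
\[
\fa\prod_{\fp\in\cS\setminus\Sigma}\fa_\fp^{e_\fp}.
\]
Here $\fa_\fp$ is a quotient of two divisors of $\fp$ in $\L$, and $\fa$ is a quotient of two integral ideals whose norms have logarithm $O(A)$. Thus each prime of $\K$ contributes only one generator, however it splits in $\L$.

Any integral ideal $\mathfrak b$ of $\L$ agrees, away from $\Sigma$, with the ideal of an element of height $O(\log^*\Nm(\mathfrak b))$. Indeed, multiply $\mathfrak b$ by one of the fixed class representatives, and adjust a generator by a unit so that its conjugates have comparable moduli. It follows that
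\[
z=\gamma\,\upsilon\prod_{\fp\in\cS\setminus\Sigma}\pi_\fp^{e_\fp},\qquad h(\gamma)\ll A,\qquad h(\pi_\fp)\ll\log^*\Nm(\fp),
\]
where $\upsilon$ is a unit at the places of $\L$ not above $\Sigma$. We write $\upsilon$ in terms of fixed generators of the group of such units. Then $z$ has the form required by Lemma~\ref{lem:key} over $\L$, with
\begin{equation}\label{eq:gens}
n\le t+O(1),\qquad A_0A_1\cdots A_n\le C^{t+1}\Omega A .
\end{equation}
We may assume that $h(z)$ exceeds a large constant multiple of $A$.

In case~(a), the formulas above give $\log^+|z-1|_u^{-1}\le\log^+|g(\alpha)^{-1}|_u$ at the places not above $\cS$. These places thus contribute at most $A$ to $h((z-1)^{-1})$, and this height is at least $h(z)-\log2$. Hence some place $v$ above $\cS$ satisfies the hypothesis of Lemma~\ref{lem:key} with $\kappa\ll t+1$. For this place, $\log^*\Nm(v)\ll\log^*P$.

In case~(b), some infinite place $v$ has $\log|\alpha|_v\ge h(\alpha)$. Since $z-1=(\beta_2-\beta_1)/(\alpha-\beta_2)$, the hypothesis holds with $\kappa=2$ and $\Nm(v)=1$.

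In both cases, Lemma~\ref{lem:key}, \eqref{eq:gens} and $h(g(\alpha))\ll h(z)+1$ give~\eqref{eq:Spart}.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:primes}}

\subsection{Backward orbits}
Let $B_j$ be the set of non-periodic $\beta\in\overline\K$ with $f^{(j)}(\beta)=0$ and $f^{(i)}(\beta)\ne0$ for $0\le i<j$. This set is Galois stable and computable. Every point of $B_m$ is a pole of $f^{(n)}/f^{(m)}$, so $\nu(m,n)\ge\#B_m$.

\begin{lemma}\label{lem:back}
If $0$ is not exceptional, then $\#B_j\to\infty$ as $j\to\infty$.
\end{lemma}

\begin{proof}
The backward orbit of $0$ is infinite and contains at most one cycle, so it contains a non-periodic point $\beta$. The sets $(f^{(i)})^{-1}(\beta)$, $i\ge0$, are pairwise disjoint. After replacing $\beta$ by a sufficiently distant preimage, none of them contains $0$, $\infty$ or a critical point. If $\beta\in B_{j}$, then $(f^{(i)})^{-1}(\beta)$ consists of $\fd^i$ points of $B_{i+j}$.
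\end{proof}

This proves the last assertion of Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:main}}
Write $x_i=f^{(i)}(\alpha)$ and $k=m-n$. Fix $j$ with $\#B_j\ge3$. We may enlarge $\cS$ by any finite set depending only on $\K$ and $f$. In particular, we assume that $f$ has good reduction outside $\cS$.

We apply~\eqref{eq:Spart} to finitely many functions $g$, all determined by $f$. In case~(b) all $x_i$ lie in $\fo$ and all poles of $f^{(n)}/f^{(m)}$ are finite, so Theorem~\ref{thm:Spart}(b) is available each time. Since $\cht(\alpha)\le\cht(x_n)\le\cht(x_m)$, it suffices to prove that $\cht(x_n)\ll\Theta$ and $\cht(x_m)\ll\Theta^2$. When $m>j$ we may assume that $x_{m-j}\ne\infty$, as otherwise $\cht(x_m)\ll1$.

\subsubsection*{--- The case $m\le j$}
Apply~\eqref{eq:Spart} to $g=f^{(m)}/f^{(n)}$ at $\alpha$. As $g(\alpha)^{-1}\in\fo_\cS$, we get $h(\alpha)\ll\Theta$, and so $\cht(x_m)\ll\Theta$.

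\subsubsection*{--- The case $k\le j<m$}
The function $g=f^{(j)}/f^{(j-k)}$ vanishes on $B_j$, and $g(x_{m-j})^{-1}=x_n/x_m\in\fo_\cS$. So $h(x_{m-j})\ll\Theta$, and again $\cht(x_m)\ll\Theta$.

\subsubsection*{--- The case $k>j$, with $0$ periodic}
Let $g=\prod_{\beta\in B_j}(X-\beta)$. We may assume that, outside $\cS$, this map has good reduction and no point of $B_j$ has the same reduction as a point of the cycle of $0$.

Suppose that $\ord_\fp g(x_{m-j})>0$ for some $\fp\notin\cS$. Then $x_{m-j}$ reduces to a point of $B_j$, so $x_m$ reduces to $0$. By~\eqref{eq:main}, so does $x_n$. But then $x_{m-j}=f^{(k-j)}(x_n)$ reduces to a point of the cycle, a contradiction. Hence $g(x_{m-j})^{-1}\in\fo_\cS$, and $\cht(x_m)\ll\Theta$.

\subsubsection*{--- The case $k>j$, with $0$ not periodic}
Here we use the divisibility argument of~\cite{BOSS,LS}. Let $\fp\notin\cS$ and $e=\ord_\fp x_m>0$. Then $\ord_\fp x_n\ge e$. A map with good reduction does not increase chordal distances~\cite[Theorem~2.17]{Si}, so $\ord_\fp f^{(k)}(0)\ge e$. As $f^{(k)}(0)\ne0$, we obtain
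\[
h_{\cM\setminus\cS}(x_m^{-1})\le\min\{h(x_n),h(f^{(k)}(0))\}\ll\min\{\cht(x_n)+1,\fd^k\}.
\]
Applying~\eqref{eq:Spart} to $g=f^{(j)}$ at $x_{m-j}$ gives
\[
\fd^k\cht(x_n)=\cht(x_m)\ll\Theta\min\{\cht(x_n)+1,\fd^k\}.
\]
The second term of the minimum yields $\cht(x_n)\ll\Theta$. The first then yields $\cht(x_m)\ll\Theta^2$. This completes the proof.

\subsection{Proof of Theorem~\ref{thm:primes}}
Equation~\eqref{eq:main} holds when $\cS$ consists of the given primes and the infinite places. So Theorem~\ref{thm:main} gives
\[
L\ll\log\Theta_1(c,\cS)\ll1+t+\log\Omega .
\]
The second assertion follows, since $\Omega\le(\log^*P)^t$.

Put $W=\log^*Q$. At most $d$ primes of $\K$ lie over each rational prime, so $t\ll W/\log^*W$. For $t>0$, concavity gives $\log\Omega\le t\log(1+W/t)$, and the right side increases with $t$. Hence
\[
L\ll\log\Theta_1(c,\cS)\ll\frac{W\log^*\log^*W}{\log^*W}.
\]
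Solving for $W$ gives the first assertion. The same estimate shows that $\Theta_1(c,\cS)=Q^{o(1)}$.

\section{Proof of Theorem~\ref{thm:opt}}

\subsection{Preliminaries}
With $e_\fp(B,x)$ as in Section~\ref{sec:concl}, the product formula gives
\begin{equation}\label{eq:triv}
\rad(B,x)\le\frac1d\sum_\fp e_\fp(B,x)\log\Nm(\fp)\le\#B\cdot h(x)+O_B(1).
\end{equation}
We recall Elkies's deduction~\cite{El} from~\eqref{eq:abc} of
\begin{equation}\label{eq:Elkies}
(\#B-2-\eps)h(x)\le\rad(B,x)+O_{\K,B,\eps}(1),
\end{equation}
an inequality applied to orbits in~\cite{GNT}. Belyi's theorem provides a computable $\phi\in\Q(X)$, branched only over $0,1,\infty$, such that $B'=\phi^{-1}(\{0,1,\infty\})$ contains $B$. By the Riemann--Hurwitz formula, $\#B'=\deg\phi+2$. Now apply~\eqref{eq:abc} to $\phi(x)$, and~\eqref{eq:triv} to $B'\setminus B$. This deduction preserves effectivity.

Let $B(m,n)$ be the set of poles of $f^{(n)}/f^{(m)}$. Fix $(m,n)$. Outside a fixed finite set of primes, the value of this function at $x$ has negative order at $\fp$ exactly when $e_\fp(B(m,n),x)>0$.

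\subsection{The equivalence}
Assume~\eqref{eq:abc} and let $0<\eps<1/2$. By Lemma~\ref{lem:back} we can fix $j$ with $\#B_j\ge5/\eps$. We keep the notation $x_i$ and $k$. It is enough to show that
\begin{equation}\label{eq:goal}
(1-\eps)\bigl(\nu(m,n)-2\bigr)\cht(\alpha)\le\frac1d\log Q+O(1).
\end{equation}
For the finitely many pairs with $m\le j$, we have $\rad(B(m,n),\alpha)\le d^{-1}\log Q+O(1)$, and~\eqref{eq:goal} follows from~\eqref{eq:Elkies}.

Let $m>j$. Take $B=B(j,j-k)$ if $k\le j$, and take $B$ to be the zero set of $f^{(j)}$ if $k>j$. Only finitely many sets $B$ arise, and each contains $B_j$. We claim that
\begin{align}
\nu(m,n)&\le(\#B+1)\fd^{m-j},\label{eq:nu}\\
\rad(B,x_{m-j})&\le\frac1d\log Q+\cht(x_{m-j})+O(1).\label{eq:radB}
\end{align}
If $k\le j$, then $B(m,n)$ is the preimage of $B$ under $f^{(m-j)}$, and $\rad(B,x_{m-j})\le d^{-1}\log Q+O(1)$. So both claims hold.

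If $k>j$, each point of $B(m,n)$ is a zero of $f^{(m)}$ or a pole of $f^{(n)}$. This gives~\eqref{eq:nu}, as $n<m-j$. Apart from a fixed finite set, a prime counted in $\rad(B,x_{m-j})$ has $\ord_\fp x_m>0$. It therefore lies in $\cS$ or has $\ord_\fp x_n>0$. This gives~\eqref{eq:radB}, as $\cht(x_n)\le\cht(x_{m-j})$.

By~\eqref{eq:Elkies} and~\eqref{eq:radB},
\[
(\#B-4)\fd^{m-j}\cht(\alpha)\le\frac1d\log Q+O(1).
\]
Since $\#B-4\ge(1-\eps)(\#B+1)$, this and~\eqref{eq:nu} prove~\eqref{eq:goal}.

Conversely, take $f=(X-1)(X-2)(X-3)$ and $(m,n)=(1,0)$, so that $\nu(m,n)=3$. Given $\alpha\in\K\setminus\{0,1,2,3\}$, let the primes in $\cS$ be those at which $\alpha$ reduces to $1$, $2$ or $3$. Then $\alpha/f(\alpha)\in\fo_\cS$, and~\eqref{eq:opt} gives
\[
h(\alpha)\le(1+\eps)\rad(\{1,2,3\},\alpha)+O(1).
\]
A M\"obius change of variable turns this into~\eqref{eq:abc}.

\subsection{Sharpness}
Put $B=B(m,n)$. It suffices to find infinitely many $\alpha\in\K$ with
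\begin{equation}\label{eq:sharp}
\rad(B,\alpha)\le(\#B-2)h(\alpha)+O(1),
\end{equation}
since we can then let $\cS$ consist of the primes counted on the left and a fixed finite set of places.

If $B\subset\PP^1(\K)$, take a M\"obius map $\phi$ over $\K$ with $\phi(0),\phi(\infty)\in B$, and let $\alpha=\phi(2^i)$. These two points contribute $O(1)$ to $\rad(B,\alpha)$. Applying~\eqref{eq:triv} to the other points gives~\eqref{eq:sharp}.

Otherwise choose $\beta\in B\setminus\PP^1(\K)$, and a prime $\fp$ such that $\beta$ embeds in the completion $\fo_\fp$. By Dirichlet's approximation theorem in $\K_\fp$, there are infinitely many $\alpha\in\K$ with
\[
\frac1d\ord_\fp(\alpha-\beta)\log\Nm(\fp)\ge2h(\alpha)-O(1).
\]
For these $\alpha$, the prime $\fp$ contributes at least $2h(\alpha)-O(1)$ to the middle term of~\eqref{eq:triv}, but only $O(1)$ to $\rad(B,\alpha)$. This gives~\eqref{eq:sharp} and completes the proof.

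\begin{thebibliography}{99}

\bibitem{BBGMOS} A. B\'erczes, Y. Bugeaud, K. Gy\H ory, J. Mello, A. Ostafe and M. Sha, `Multiplicative dependence of rational values modulo approximate finitely generated groups', arXiv:2107.05371.

\bibitem{BOSS} A. B\'erczes, A. Ostafe, I. E. Shparlinski and J. H. Silverman, `Multiplicative dependence among iterated values of rational functions modulo finitely generated groups', \textit{Int. Math. Res. Notices} (2021); arXiv:1811.04971.

\bibitem{Bo} E. Bombieri, `Effective Diophantine approximation on $\mathbb G_m$', \textit{Ann. Scuola Norm. Sup. Pisa}, \textbf{20} (1993), 61--89.

\bibitem{BC} E. Bombieri and P. B. Cohen, `Effective Diophantine approximation on $\mathbb G_m$, II', \textit{Ann. Scuola Norm. Sup. Pisa}, \textbf{24} (1997), 205--225.

\bibitem{BEG} Y. Bugeaud, J.-H. Evertse and K. Gy\H ory, `$S$-parts of values of univariate polynomials, binary forms and decomposable forms at integral points', \textit{Acta Arith.}, \textbf{184} (2018), 151--185.

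\bibitem{CP} J. Cuevas Barrientos and H. Pasten, `On the greatest prime factor of polynomial values and subexponential Szpiro in families', arXiv:2504.15971.

\bibitem{El} N. D. Elkies, `ABC implies Mordell', \textit{Int. Math. Res. Notices} (1991), no.~7, 99--109.

\bibitem{GNT} C. Gratton, K. Nguyen and T. J. Tucker, `ABC implies primitive prime divisors in arithmetic dynamics', \textit{Bull. London Math. Soc.}, \textbf{45} (2013), 1194--1208.

\bibitem{Gy} K. Gy\H ory, `Bounds for the solutions of $S$-unit equations and decomposable form equations II', arXiv:1901.11289.

\bibitem{GY} K. Gy\H ory and K. Yu, `Bounds for the solutions of $S$-unit equations and decomposable form equations', \textit{Acta Arith.}, \textbf{123} (2006), 9--41.

\bibitem{HL} D. Huybrechts and M. Lehn, \textit{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem{LS} R. Li and I. E. Shparlinski, `Effective bounds on multiplicatively dependent orbits of integer polynomials modulo $S$-integers', arXiv:2001.09721.

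\bibitem{Mo} A. Moriwaki, `Inequality of Bogomolov--Gieseker type on arithmetic surfaces', \textit{Duke Math. J.}, \textbf{74} (1994), 713--761.

\bibitem{Pa} H. Pasten, `A bound related to the $abc$ conjecture', \textit{Preprint}, 2026, arXiv:2612.02284.

\bibitem{PN} M. Prunescu and R. Negulescu, `Ten existential witnesses for the integers in the rationals', \textit{Preprint}, 2026, arXiv:2612.50279.

\bibitem{Si} J. H. Silverman, \textit{The arithmetic of dynamical systems}, Springer-Verlag, New York, 2007.

\bibitem{Zh} R. Zhang, `A subexponential upper bound for $\log c$ in the $abc$ conjecture', \textit{Preprint}, 2026 (as described in~\cite{Pa}).

\end{thebibliography}
\end{document}
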